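\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\newtheorem*{wreaththeorem}{Theorem 1}
\newtheorem*{chaintheorem}{Theorem 2}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}

\title[Multiple context-free co-word problems]{The co-word problem of a free metabelian group is a multiple context-free language}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{co-word problem} of a finitely generated group is the set of words that do not represent the identity. Holt, Rees, R\"over and Thomas showed that groups with context-free co-word problem are closed under wreath products with a virtually free top group, and conjectured that no other top group is possible. We show that for multiple context-free languages the top group may be $\Z^n$, and more generally any group that is virtually a free product of free abelian groups. In particular, free metabelian groups have multiple context-free co-word problem. The proof rests on a sharp extension of Ho's theorem on the word problem of $\Z^n$: closed walks in $\Z^n$, labelled at each step with their membership in finitely many given subgroups, form a multiple context-free language if and only if the spans of the subgroups form a chain.
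\end{abstract}

\maketitle

\section{Introduction}

A group $G$ with a finite symmetric generating set $\Sigma$ divides $\Sigma^*$ into two formal languages. The \emph{word problem} $W(G)$ consists of the words representing the identity, and the \emph{co-word problem} is its complement. By Muller and Schupp \cite{Mu83}, together with Dunwoody \cite{Du85}, the groups with context-free word problem are the virtually free groups. The \emph{multiple context-free languages} of Seki et al.\ \cite{Se91} allow more. Salvati \cite{Sa15} proved that $W(\Z^2)$ is multiple context-free, Ho \cite{Ho18} proved the same for $W(\Z^n)$, and Gebhardt, Meunier and Salvati \cite{GMS22} found grammars of optimal arity. Kropholler and Spriano \cite{KS19} proved closure under graphs of groups with finite edge groups. Thus every finitely generated group that is virtually a free product of free abelian groups has multiple context-free word problem.

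Groups with context-free co-word problem were introduced by Holt, Rees, R\"over and Thomas \cite{HRRT}. They proved that if $C$ is such a group and $T$ is virtually free, then the restricted wreath product $C\wr T$ is again such a group, and they conjectured that the hypothesis on $T$ cannot be weakened. Call a group \emph{co-multiple context-free} if its co-word problem is multiple context-free. Our main theorem allows all the groups of the previous paragraph as top groups.

\begin{theorem}\label{wreath}
Let $C$ be a co-multiple context-free group, and let $T$ be a finitely generated group that is virtually a free product of free abelian groups. Then $C\wr T$ is co-multiple context-free.
\end{theorem}

This covers the lamplighter groups $(\Z/2)\wr\Z^n$ and $\Z\wr\Z^n$, iterated wreath products such as $(\Z\wr\Z^n)\wr\Z^m$, and the free metabelian groups (Corollary \ref{metabelian}).

Knowing that $W(T)$ is multiple context-free does not directly give this theorem. To certify that a lamp is lit, one must find \emph{all} visits of a walk to the position of that lamp. So one must also certify that the walk is elsewhere at every other moment. For virtually free groups a deterministic pushdown automaton does this. The grammars for $W(\Z^n)$ are nondeterministic, and they say nothing about the intermediate positions of a walk. We determine exactly how much information of this kind a grammar can keep.

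Let $V_1,\ldots,V_s$ be subgroups of $\Z^n$. We write $W(\Z^n;V_1,\ldots,V_s)$ for the set of words $c_1E_1c_2E_2\cdots c_NE_N$ in which $c_1\cdots c_N\in W(\Z^n)$ and the letter $E_t$ is the set of those $j$ for which $c_1\cdots c_t$ represents an element of $V_j$.

\begin{theorem}\label{chain}
The language $W(\Z^n;V_1,\ldots,V_s)$ is multiple context-free if and only if the subspaces $\Q V_1,\ldots,\Q V_s$ are totally ordered by inclusion.
\end{theorem}

The case $s=0$ is Ho's theorem. The case $s=1$, $V_1=\{0\}$ shows that the closed walks which meet the origin only at their ends form a multiple context-free language, and this is what Theorem \ref{wreath} needs.

We follow the plan of \cite{Ho18}: a long closed walk is cut into boundedly many pieces, which are sorted into two shorter closed walks. Ho finds the cuts with a lemma of Burago \cite{Bu92}, a close relative of the Hobby--Rice theorem \cite{HR65} and of necklace splitting \cite{AW86}. Those results use one cut for each linear condition. We must respect a condition at every moment of the walk, so the number of conditions is unbounded. Our main lemma shows that a bounded number of cuts still suffices.

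We do not address the classification of groups with multiple context-free word problem, asked for in \cite{Ho18}, and we do not prove a converse to Theorem \ref{wreath}.

\begin{question}
If $C$ is non-trivial and $C\wr T$ is co-multiple context-free, must $T$ be virtually a free product of free abelian groups?
\end{question}

Section \ref{background} collects definitions and closure properties. Section \ref{lemmas} proves the main lemma and deduces a splitting property of closed walks. Section \ref{proofs} constructs the grammar and proves the two theorems.

\section{Definitions and background}\label{background}

We use the grammars of \cite{Se91}, in the notation of \cite{Ho18}.

\begin{definition}
A \emph{multiple context-free grammar} has a finite alphabet of terminals, finitely many non-terminals each with an \emph{arity}, a start symbol $S$ of arity $1$, and finitely many rules
$$I_0(x_1,\ldots,x_{m_0})\leftarrow I_1(y^1_1,\ldots,y^1_{m_1}),\ldots,I_p(y^p_1,\ldots,y^p_{m_p})\qquad(p\ge0).$$
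Here $m_i$ is the arity of $I_i$, the $y^i_j$ are distinct variables, and the $x_l$ are words in the terminals and these variables, with no variable occurring twice in $x_1\cdots x_{m_0}$. If words are substituted for the variables so that each $I_i$ on the right \emph{derives} its tuple, then $I_0$ derives the tuple on the left. A language is \emph{multiple context-free} if it is the set of words derived by $S$ in some such grammar.
\end{definition}

Multiple context-free languages are closed under union, concatenation, Kleene star, substitution and rational transductions, and their Parikh images are semilinear \cite{Se91}. Rational transductions are the operations performed by nondeterministic finite transducers. They include homomorphisms, inverse homomorphisms and intersections with regular languages. The following facts are proved in \cite{HRRT} for general classes of languages with such closure properties.

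\begin{proposition}\label{closure}
Being co-multiple context-free does not depend on the finite generating set. It passes to finitely generated subgroups, to finite direct products, and to overgroups of finite index.
\end{proposition}

Most of our work concerns one auxiliary language. Let $a_i$ and $A_i$ be letters, called \emph{steps}, representing the vectors $e_i$ and $-e_i$ of $\Z^n$. We add $2n$ letters $\tau_i^+,\tau_i^-$, called \emph{tests}, which represent the zero vector. To these we attach the cones
$$\mathcal C(\tau_i^\pm)=\{p\in\Z^n\mid p_1=\cdots=p_{i-1}=0,\ \pm p_i\ge0\}.$$
Each cone is closed under addition. The \emph{position} at a given point of a word is the vector represented by the prefix ending there. A word is \emph{closed} if its final position is $0$.

\begin{definition}
The language $L_n$ consists of the closed words in steps and tests in which every test $\tau$ occurs at a position in $\mathcal C(\tau)$.
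\end{definition}

\begin{example}\label{probes}
Suppose that we insert a factor into a word of $L_n$ at position $p$. Inserting $A_i\tau_i^+a_i$ gives a word of $L_n$ exactly when $p_i$ is the first non-zero coordinate of $p$ and is positive. The factor $a_i\tau_i^-A_i$ does the same for negative $p_i$, and $\tau_n^+\tau_n^-$ may be inserted exactly when $p=0$. We call these $2n+1$ factors \emph{probes}. Exactly one probe is allowed at each position.
\end{example}

We also need a standard common form of the Borsuk--Ulam and Poincar\'e--Miranda theorems.

\begin{lemma}\label{topology}
Let $\Phi\colon S^r\times[0,1]^p\to\R^r$ and $\Psi\colon S^r\times[0,1]^p\to\R^p$ be continuous, with $\Phi(-x,\theta)=-\Phi(x,\theta)$ and $\Psi(-x,\theta)=\Psi(x,\theta)$. Suppose that $\Psi_i\le0$ where $\theta_i=0$ and $\Psi_i\ge0$ where $\theta_i=1$. Then $\Phi$ and $\Psi$ have a common zero.
\end{lemma}

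\begin{proof}
Suppose not. By compactness there is still no common zero after a small positive multiple of $\theta_i-\frac12$ is added to each $\Psi_i$, so we may assume that the inequalities are strict. The pair $(\Phi,\Psi)$ is a section of a vector bundle of rank $r+p$ over $\R P^r\times[0,1]^p$. The straight-line homotopy to the section
$$(x_0,\ldots,x_r,\theta)\longmapsto(x_1,\ldots,x_r,\theta_1-\tfrac12,\ldots,\theta_p-\tfrac12)$$
has no zero on the boundary. The second section has exactly one zero, which is transverse. This contradicts the homotopy invariance of the number of zeros modulo $2$.
\end{proof}

\section{Notation and main lemma}\label{lemmas}

Piecewise linear maps are continuous and have finitely many pieces. A \emph{signing} is a step function $\varepsilon\colon[0,1]\to\{\pm1\}$. Signings and unions of intervals are considered up to finite sets of points. We write $|J|$ for the length of an interval $J$, and we call the intervals $[k2^j,(k+1)2^j]$ with $j,k\in\Z$ \emph{dyadic}.

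Without its final inequality, the following lemma is the Hobby--Rice theorem with a worse constant.

\begin{lemma}[Main lemma]\label{main}
Let $h\colon[0,1]\to[0,\infty)$ and $\alpha\colon[0,1]\to\R^r$ be piecewise linear. There is a signing $\varepsilon$ with at most $2^{13}(r+1)$ sign changes such that
$$\int_0^1\varepsilon\,d\alpha=0\qquad\text{and}\qquad\left|\int_0^t\varepsilon\,dh\right|\le h(t)\quad\text{for all }t\in[0,1].$$
\end{lemma}

As usual, a point of $S^r$ will divide $[0,1]$ into signed intervals. On each of them $h$ falls to its minimum and then rises, possibly with many oscillations. We reverse the sign on a few pieces that account for half of the net fall and half of the net rise. The difficulty is that these pieces must be controlled as the interval moves. The next lemma lets us choose their heights continuously. Their endpoints will be additional unknowns in Lemma \ref{topology}.

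\begin{lemma}\label{bands}
For each dyadic interval $J$ there is a continuous function $w_J(m,H)$ with values in $[0,1]$, defined for real $m<H$, with the following properties. Put $d=H-m$, and call $J$ \emph{active} for $(m,H)$ if $w_J(m,H)>0$.
\begin{itemize}
\item[(a)] The active intervals have disjoint interiors, lie in $[m+\frac d{18},H-\frac d{18}]$, and have lengths between $2^{-10}d$ and $2^{-6}d$.
\item[(b)] $\sum_Jw_J(m,H)\,|J|\ge d/2$.
\end{itemize}
\end{lemma}

\begin{proof}
Divide $[m+\frac d{18},H-\frac d{18}]$ into four intervals $Z_0,\ldots,Z_3$ of length $4d/18$. Fix a continuous $\beta\colon\R\to[0,1]$ that vanishes outside $(-10,-6)$ and equals $1$ on $[-9.5,-6.5]$. For $|J|=2^j$ put
$$w_J(m,H)=\beta(j-\log_2d)\cdot\min\left\{1,\ 2^{-j}\operatorname{dist}(J,\R\setminus Z_{j\bmod4})\right\}.$$
The first factor is positive for at most four consecutive values of $j$, and these use different intervals $Z_i$. This gives (a). The first factor equals $1$ for at least three values of $j$. For each of them, the intervals with $w_J=1$ cover $Z_{j\bmod4}$ apart from a set of length at most $4\cdot2^j\le2^{-4.5}d<d/18$. So the sum in (b) is at least $3\cdot3d/18$.
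\end{proof}

\begin{proof}[Proof of Lemma \ref{main}]
The signings with at most a given number of sign changes form a compact subset of $L^1$. It therefore suffices to fix $\eta>0$ and prove the lemma with $h(t)+(2r+3)\eta$ on the right of the inequality.

A \emph{descent} through a dyadic interval $J$ is a time interval $[s,u]$ with $h(s)=\max J$ and $h(u)=\min J$, such that $h$ maps $(s,u)$ into the interior of $J$. An \emph{ascent} is defined by reversing time. Let $\mathcal B$ be the finite set of descents and ascents through dyadic intervals of length at least $2^{-10}\eta$.

Suppose that $B\in\mathcal B$ passes through $J$. For $\theta\in[0,1]$, let $B(\theta)$ be the subinterval of $B$ of length $\theta|B|$ that contains the endpoint where $h=\min J$. Let $f_B(\theta)\ge0$ be the difference of the values of $h$ at the ends of $B(\theta)$. Then
$$f_B(0)=0,\qquad f_B(1)=|J|,\qquad 0<f_B(\theta)\le|J|\quad\text{for }\theta>0.$$

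Now let $I=[a,b]\subseteq[0,1]$, and put $m=\min_Ih$ and $d=h(a)-m$. If $d\le\eta$, put $\delta_J(I)=0$ for every $J$. Otherwise put
$$\delta_J(I)=\frac{d-\eta}2\cdot\frac{w_J(m,h(a))\,|J|}{\sum_{J'}w_{J'}(m,h(a))\,|J'|}.$$
This is continuous in $(a,b)$, and $0\le\delta_J(I)\le|J|$ by Lemma \ref{bands}(b). If $\delta_J(I)>0$, then $h(a)>\max J$ and $\min J>m$. Hence $I$ contains a first descent $B$ through $J$. It belongs to $\mathcal B$, and it ends at the first time in $I$ at which $h=\min J$. We put $\delta_B(I)=\delta_J(I)$ for these descents, and $\delta_B(I)=0$ for all other descents in $\mathcal B$.

Where $\delta_J(I)>0$, the strict inequality $h(a)>\max J$ shows that the first descent through $J$ does not change when $I$ is moved slightly. Where $\delta_J(I)=0$, we can use $0\le\delta_B\le\delta_J$. So each $\delta_B(I)$ is continuous in $(a,b)$. For ascents we define $\delta_B(I)$ by reversing time, using $h(b)$ in place of $h(a)$ and last ascents in place of first descents.

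A point $x=(x_0,\ldots,x_r)\in S^r$ divides $[0,1]$ into consecutive intervals $I_0,\ldots,I_r$ of lengths $x_0^2,\ldots,x_r^2$. Let $\sigma_x$ be the signing equal to $\operatorname{sign}(x_i)$ on $I_i$. For $\theta\in[0,1]^{\mathcal B}$ put
\begin{align*}
\Phi(x,\theta)&=\int_0^1\sigma_x\Big(1-2\sum_{B\in\mathcal B}\mathbf 1_{B(\theta_B)}\Big)\,d\alpha,\\
\Psi_B(x,\theta)&=f_B(\theta_B)-\sum_{i=0}^r\delta_B(I_i).
\end{align*}
At most one term of the last sum is non-zero, because $\delta_B(I_i)>0$ forces $B\subseteq I_i$. Thus $\Psi_B\le0$ for $\theta_B=0$ and $\Psi_B\ge0$ for $\theta_B=1$. Both maps are continuous, $\Phi$ is odd in $x$, and $\Psi$ is even in $x$. By Lemma \ref{topology} they have a common zero $(x,\theta)$.

At this zero, $\theta_B>0$ only if $\delta_B(I_i)>0$ for some $i$. Call the corresponding intervals $B(\theta_B)$ \emph{flipped}. Within $I_i$, the flipped parts of descents precede every time at which $h$ attains its minimum on $I_i$, and the flipped parts of ascents follow every such time. By Lemma \ref{bands}(a), there are at most $2^{10}$ of each kind in $I_i$, and their interiors are disjoint. So the integrand of $\Phi$ is a signing $\varepsilon$ with at most $r+2^{12}(r+1)$ sign changes, and $\int_0^1\varepsilon\,d\alpha=0$.

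\begin{claim}
Let $I=[a,b]$ be one of the $I_i$, and let $h$ attain its minimum $m$ on $I$ at time $\mu$. Then $\left|\int_a^t\varepsilon\,dh\right|\le h(t)-m+\eta$ for $a\le t\le\mu$.
\end{claim}

\begin{proof}
We may assume that $\sigma_x=1$ on $I$. Put $d=h(a)-m$, and let $R(t)$ be the total net fall of $h$ along the flipped parts of $[t,\mu]$. The equations $\Psi_B=0$ give $2R(a)=\max\{d-\eta,0\}$. Hence
$$\int_a^t\varepsilon\,dh=h(t)-h(a)+2R(a)-2R(t)=h(t)-m-2R(t)-\min\{d,\eta\},$$
and it is enough to show that $0\le R(t)\le h(t)-m$.

Consider a flipped part of a descent through $J$ that ends after time $t$. It contributes an amount between $0$ and $|J|$ to $R(t)$. It ends when $h$ first reaches $\min J$ in $I$, so $h(t)>\min J$. By Lemma \ref{bands}(a), the intervals $J$ that arise in this way have disjoint interiors and lie in $[m+\frac d{18},h(t)+\frac d{64}]$. Their total length is therefore at most $h(t)-m$.
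\end{proof}

Reversing time gives $\left|\int_t^b\varepsilon\,dh\right|\le h(t)-m+\eta$ for $\mu\le t\le b$. Taking $t=\mu$ in both estimates gives $\left|\int_I\varepsilon\,dh\right|\le2\eta$. Since $m\ge0$, it follows that $\left|\int_a^t\varepsilon\,dh\right|\le h(t)+3\eta$ throughout $I$. At most $r$ of the intervals precede $I$, and each contributes at most $2\eta$. This is the required bound.
\end{proof}

We next allow $h$ to change sign, and we replace one half by an arbitrary proportion. The passage from halves to all proportions, by repeated halving and complementation, follows Stromquist and Woodall \cite{SW85}. For a finite union of intervals $A\subseteq[0,1]$ we write $h_A(t)=\int_0^t\mathbf 1_A\,dh$, and we define $\alpha_A$ likewise. We call $A$ \emph{conformal} for $h$ if $h_A(t)$ lies between $0$ and $h(t)$, inclusive, for all $t$.

\begin{lemma}\label{proportion}
For every $r$ there is an $M$ with the following property. Let $h\colon[0,1]\to\R$ and $\alpha\colon[0,1]\to\R^r$ be piecewise linear and vanish at $0$, and let $\lambda\in[0,1]$. Then some union $A$ of at most $M$ intervals is conformal for $h$ and satisfies $\alpha_A(1)=\lambda\alpha(1)$.
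\end{lemma}

\begin{proof}
First apply Lemma \ref{main} to $|h|$ and $\alpha$. The function $\int_0^t\varepsilon\,d|h|$ vanishes at every zero of $h$. Cut $[0,1]$ at finitely many zeros of $h$ into intervals on which $h\ge0$ or $h\le0$. On each of them $dh=\pm d|h|$, so by induction along the intervals
$$\left|\int_0^t\varepsilon\,dh\right|=\left|\int_0^t\varepsilon\,d|h|\right|\le|h(t)|.$$
The set $E=\{\varepsilon=1\}$ has $h_E(t)=\frac12\big(h(t)+\int_0^t\varepsilon\,dh\big)$. So it is conformal for $h$, and it satisfies $\alpha_E(1)=\alpha(1)/2$.

Put $k=2^{13}(r+2)$ and $M=2k+4$. Let $A$ be a conformal union of at most $M+1$ intervals. There are at most $M$ gaps between consecutive components of $A$. Let $\nu$ start at $0$, increase linearly by $1$ across each gap, and be constant elsewhere. Apply the previous paragraph to $h_A$ and $(\alpha_A,\nu)$. The resulting set $E$ has at most $k+1$ components. It halves $\nu$, so it contains at most $M/2$ whole gaps. Hence $A\cap E$ has at most $k+1+M/2=M-1$ components. It is conformal for $h$, since $h_{A\cap E}$ lies between $0$ and $h_A$, and $\alpha_{A\cap E}(1)=\alpha_A(1)/2$.

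Let $\Lambda$ be the set of $\lambda$ for which the conclusion holds. It contains $0$ and $1$, and we have shown that it is closed under $\lambda\mapsto\lambda/2$. The complement of a conformal set is conformal and has at most one more component. Complementing, halving and complementing again shows that $\Lambda$ is closed under $\lambda\mapsto(1+\lambda)/2$. So $\Lambda$ contains all dyadic rationals in $[0,1]$. It is closed by compactness, and therefore equals $[0,1]$.
\end{proof}

We now pass to higher dimensions. For $p,q\in\R^n$ we write $q\preceq p$ if
$$q_i\text{ lies between }0\text{ and }p_i\quad\text{for every }i\text{ with }p_1=\cdots=p_{i-1}=0.$$
This puts no condition on the coordinates after the first non-zero coordinate of $p$, while $q\preceq0$ forces $q=0$. For integer vectors and any test $\tau$, the definition gives
\begin{equation}\label{cones}
q\preceq p\ \text{ and }\ p\in\mathcal C(\tau)\quad\Longrightarrow\quad q\in\mathcal C(\tau)\ \text{ and }\ p-q\in\mathcal C(\tau).
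\end{equation}

A \emph{share} is a function $\varphi\colon\{1,\ldots,N\}\to[0,1]$. It \emph{has at most $K$ parts} if its domain can be cut into at most $K$ intervals, each of which is a single point or an interval on which $\varphi\equiv0$ or $\varphi\equiv1$.

\begin{lemma}\label{shares}
For all $n,r\ge1$ there is a $K(n,r)$ with the following property. Let $s_1,\ldots,s_N\in\R^n$ have sum $0$, let $\alpha_1,\ldots,\alpha_N\in\R^r$, and let $\lambda\in[0,1]$. Then there is a share $\varphi$ with at most $K(n,r)$ parts such that
$$\sum_u\varphi(u)\alpha_u=\lambda\sum_u\alpha_u\qquad\text{and}\qquad\sum_{u\le t}\varphi(u)s_u\preceq\sum_{u\le t}s_u\quad\text{for all }t.$$
\end{lemma}

\begin{proof}
We call the $s_u$ steps and the $\alpha_u$ weights, and we induct on $n$. For $n=1$, divide $[0,1]$ into $N$ equal intervals, and let $h$ and $\alpha$ change linearly by $s_u$ and $\alpha_u$ on the $u$th one. Take $A$ from Lemma \ref{proportion}, and let $\varphi(u)$ be the proportion of the $u$th interval that lies in $A$. This share has at most $4M+1$ parts and satisfies both conditions.

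Let $n>1$, and write $p(t)=\sum_{u\le t}s_u$. Cut the sequence at all times $t$ at which the first $n-1$ coordinates of $p(t)$ vanish, and call the resulting blocks \emph{excursions}. Regard each excursion as a single real step, namely the sum of the last coordinates of its steps, and give it the sum of its weights. The case $n=1$ gives a share $\psi$ on the excursions, with proportion $\lambda$ and at most $K(1,r)$ parts.

On an excursion $X$ with $\psi(X)\in\{0,1\}$, put $\varphi\equiv\psi(X)$. On any other excursion $X$, define $\varphi$ by the induction hypothesis. Use as steps the first $n-1$ coordinates of the $s_u$, as weights the pairs consisting of $\alpha_u$ and the last coordinate of $s_u$, and as proportion $\psi(X)$. The resulting share has the right total weight, and it has at most $K(n,r)=K(1,r)K(n-1,r+1)$ parts.

Put $q(t)=\sum_{u\le t}\varphi(u)s_u$. A whole excursion $X$ contributes $0$ to the first $n-1$ coordinates of $q$. To the last coordinate of $q$ it contributes $\psi(X)$ times its contribution to the last coordinate of $p$. So at the end of each excursion $q(t)\preceq p(t)$, by the choice of $\psi$. At a time strictly inside an excursion, one of the first $n-1$ coordinates of $p(t)$ is non-zero. The condition $q(t)\preceq p(t)$ then concerns only these coordinates, and it holds by the choice of $\varphi$ on that excursion.
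\end{proof}

Rounding gives the form that the grammar needs. Let $\#$ be a further letter representing the zero vector.

\begin{lemma}\label{split}
Put $K=K(n,2)$. Every closed word $w$ in steps, tests and $\#$ can be cut into at most $K$ factors, each coloured red or blue, so that:
\begin{itemize}
\item[(a)] if a prefix of $w$ represents $p$ and its red letters represent $q$, then $q\preceq p$;
\item[(b)] if $w$ has $\ell_0$ letters $\#$ and $\ell$ other letters, then each colour has at most $\ell_0/2+K$ letters $\#$ and at most $\ell/2+K$ other letters.
\end{itemize}
\end{lemma}

\begin{proof}
Apply Lemma \ref{shares} to the letters of $w$ with $\lambda=\frac12$, giving weight $(1,0)$ to $\#$ and weight $(0,1)$ to every other letter. Let $p(t)$ and $q(t)$ be as above, and let $\tilde q(t)$ be obtained by rounding each coordinate of $q(t)$ down. Since $p(t)$ is integral, $\tilde q(t)\preceq p(t)$.

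If the $t$th letter is a step $s_t=\pm e_i$, then $\tilde q(t)-\tilde q(t-1)$ is $s_t$ or $0$. Colour the letter red in the first case and blue in the second. Colour any other letter red if $\varphi(t)=1$ and blue otherwise. The first $t$ letters then have red part representing $\tilde q(t)$, which gives (a). Letters with $\varphi=1$ are red and letters with $\varphi=0$ are blue. So each part of $\varphi$ has a single colour, and at most $K$ values of $\varphi$ have been rounded. This gives (b).
\end{proof}

\section{Proof of the main theorems}\label{proofs}

We begin with the grammar. It refines the one in \cite{Ho18} by recording which tests occur in each component of a tuple, and which tests would be passed between the components.

\begin{proposition}\label{grammar}
The language $L_n$ is multiple context-free for every $n\ge1$.
\end{proposition}

\begin{proof}
Let $K$ be as in Lemma \ref{split}, and put $m=4K$. Let $P=(P_1,\ldots,P_m)$ and $Q=(Q_0,\ldots,Q_m)$ be sequences of sets of tests. We say that a tuple of words $(w_1,\ldots,w_m)$ \emph{has type} $(P,Q)$ if
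\begin{itemize}
\item $w_1\cdots w_m\in L_n$,
\item every test occurring in $w_j$ belongs to $P_j$, and
\item $w_1\cdots w_j$ represents an element of $\mathcal C(\tau)$ for every $\tau\in Q_j$.
\end{itemize}
A tuple may have several types. The grammar has one non-terminal $I_{P,Q}$ of arity $m$ for each type. Its rules are
$$S(x_1\cdots x_m)\leftarrow I_{P,Q}(x_1,\ldots,x_m)$$
for all types,
$$I_{P,Q}(w_1,\ldots,w_m)\leftarrow$$
for all tuples of type $(P,Q)$ and total length at most $2K$, and
$$I_{P,Q}(x_1,\ldots,x_m)\leftarrow I_{P',Q'}(y_1,\ldots,y_m),\ I_{P'',Q''}(z_1,\ldots,z_m)$$
whenever $x_1\cdots x_m$ is a shuffle of the strings of variables $y_1\cdots y_m$ and $z_1\cdots z_m$ and the following conditions hold.
\begin{itemize}
\item[(i)] If $y_j$ occurs in $x_l$ and is preceded in the shuffle by exactly $i$ of the $z$'s, then $P'_j\subseteq P_l\cap Q''_i$.
\item[(ii)] If $z_i$ occurs in $x_l$ and is preceded in the shuffle by exactly $j$ of the $y$'s, then $P''_i\subseteq P_l\cap Q'_j$.
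\item[(iii)] If $x_1\cdots x_l$ contains exactly $j$ of the $y$'s and $i$ of the $z$'s, then $Q_l\subseteq Q'_j\cap Q''_i$.
\end{itemize}
There are finitely many rules. It suffices to show that $I_{P,Q}$ derives exactly the tuples of type $(P,Q)$.

The position at any point of a shuffle is the sum of the current positions in the two shuffled words. Suppose that the tuples on the right of a binary rule have the stated types. By (i) and (ii), at each test $\tau$ both summands lie in $\mathcal C(\tau)$, and hence so does their sum. Condition (iii) deals in the same way with the tests in $Q_l$. By induction, every tuple derived by $I_{P,Q}$ has type $(P,Q)$.

Conversely, let $(w_1,\ldots,w_m)$ have type $(P,Q)$ and total length $\ell$. We induct on $\ell$, and may assume that $\ell>2K$. Apply Lemma \ref{split} to $w_1\#w_2\#\cdots\#w_m$. Cut the coloured factors further at the letters $\#$, and delete these letters. The number of factors of either colour is now at most
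$$K+\frac{m-1}2+K\le m.$$
After adding empty factors at the end, we have red factors $y_1,\ldots,y_m$ and blue factors $z_1,\ldots,z_m$, and each $w_l$ is a concatenation of these. Both tuples have total length at most $\ell/2+K<\ell$.

By Lemma \ref{split}(a), the words $y_1\cdots y_m$ and $z_1\cdots z_m$ are closed. By \eqref{cones}, whenever the position in $w_1\cdots w_m$ lies in a cone $\mathcal C(\tau)$, so do the current red and blue positions. In particular both words belong to $L_n$. Let $P'_j$ be the set of tests occurring in $y_j$, and let $Q'_j$ be the set of all tests whose cone contains the vector represented by $y_1\cdots y_j$. Define $P''$ and $Q''$ likewise. The same consequence of \eqref{cones} gives (i), (ii) and (iii). By induction $I_{P',Q'}$ and $I_{P'',Q''}$ derive the red and blue tuples, and one binary rule finishes the derivation.
\end{proof}

\begin{remark}
The proofs give $K(1,r)=O(r)$, so the grammar for $L_n$ has arity $2^{O(n\log n)}$. For $W(\Z^n)$ itself the optimal arity is $n$ \cite{GMS22}. We do not know the optimal arity for $L_n$.
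\end{remark}

We restate and prove the two theorems.

\begin{chaintheorem}
The language $W(\Z^n;V_1,\ldots,V_s)$ is multiple context-free if and only if the subspaces $\Q V_1,\ldots,\Q V_s$ are totally ordered by inclusion.
\end{chaintheorem}

\begin{proof}
Suppose that the subspaces form a chain, and put $U_j=\Q V_j\cap\Z^n$. There is a basis of $\Z^n$ in which each $U_j$ has the form $\{p\mid p_1=\cdots=p_i=0\}$ for some $0\le i\le n$. Choose $D\ge1$ with $DU_j\subseteq V_j$ for all $j$. Then $V_j=U_j\cap(V_j+D\Z^n)$. So the set of $j$ with $p\in V_j$ is determined by $p$ modulo $D$ and by the probe of Example \ref{probes} that is allowed at $p$.

Fix a spelling of each of the original generators in the new basis. Consider a finite transducer that reads alternately the spelling of a generator and a probe, and keeps the position modulo $D$ in its state. It writes the generator, followed by the set determined by the probe and the state. The image of $L_n$ under this transducer is $W(\Z^n;V_1,\ldots,V_s)$, so Proposition \ref{grammar} applies.

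Suppose instead that $\Q V_1$ and $\Q V_2$ are incomparable. Choose $u\in V_1\setminus\Q V_2$ and $v\in V_2\setminus\Q V_1$. For integers $x$ and $y$, the vector $xu+yv$ lies in $V_1$ exactly when $y=0$, and in $V_2$ exactly when $x=0$. Consider the closed walks that begin with a move by $u$, perform some number of rounds, and end with $k$ moves by $-u$. A round consists of moves by $2v-u$ ending at a point of $V_2$, followed by moves by $u-v$ ending at a point of $V_1$. With a fixed spelling of each move, a finite transducer can check this format from the labels and write $c^k$, where $c$ is a letter. Each round takes $xu$ to $2xu$, so the image of $W(\Z^n;V_1,\ldots,V_s)$ is $\{c^{2^j}\mid j\ge0\}$. Its Parikh image is not semilinear, so neither language is multiple context-free.
\end{proof}

\begin{wreaththeorem}
Let $C$ be a co-multiple context-free group, and let $T$ be a finitely generated group that is virtually a free product of free abelian groups. Then $C\wr T$ is co-multiple context-free.
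\end{wreaththeorem}

\begin{proof}
If $T_0$ has index $k$ in $T$, then the preimage of $T_0$ in $C\wr T$ has index $k$ and is isomorphic to $C^k\wr T_0$. By Proposition \ref{closure} we may therefore assume that $T=T_1*\cdots*T_s$, where $s\ge1$ and each $T_i$ is free abelian of positive rank. Let $\Sigma_T$ be the union of the standard symmetric generating sets of the factors.

For a group $G$ with given generators, let $R(G)$ be the set of non-empty words that represent the identity and have no non-empty proper prefix doing so. These are the first-return loops in the Cayley graph; the language is the reduced word problem of Haring-Smith \cite{HS83}.

\begin{claim}
The language $R(T)$ is multiple context-free.
\end{claim}

\begin{proof}
The language $R(T_i)$ is the image of $W(T_i;\{0\})$ under a rational transduction, so it is multiple context-free by Theorem \ref{chain}.

Let $R_i$ be the set of words in $R(T)$ that begin with a generator of $T_i$. The Cayley graph of $T$ is a tree of copies of the Cayley graphs of the factors, joined at cut vertices. A loop in $R_i$ that leaves the subgroup $T_i$ at a vertex must come back through the same vertex. It follows that $R_i$ consists of the words obtained from a word of $R(T_i)$ by inserting, between consecutive letters, words of $\big(\bigcup_{j\ne i}R_j\big)^*$. By induction on length, this recursion determines the $R_i$.

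For each $i$, take a grammar with start symbol $S_i$ for the words of $R(T_i)$ with a marker written between consecutive letters. Use disjoint sets of non-terminals. In each rule, replace every occurrence of the marker by a new variable $y$, and add $X_i(y)$ to the right-hand side. Here $X_i$ is a new non-terminal with the rules $X_i(\epsilon)\leftarrow$ and $X_i(yz)\leftarrow S_j(y),X_i(z)$ for $j\ne i$, where $\epsilon$ is the empty word. In the combined grammar $S_i$ derives $R_i$, and $R(T)$ is the union of the $R_i$.
\end{proof}

Let $N^+$ be the set of words in $\Sigma_T^*$ with no non-empty prefix representing the identity. Define $N^-$ in the same way using suffixes. A non-empty word of $N^+$ becomes a word of $R(T)$ when a geodesic back to the identity is appended. So $N^+$ is the set of proper prefixes of words of $R(T)$, and similarly $N^-$ is the set of proper suffixes. Both are therefore multiple context-free, and so is the co-word problem $R(T)^*(N^+\setminus\{\epsilon\})$ of $T$.

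Let $\Sigma_C$ be a finite symmetric generating set of $C$, so that $\Sigma_C\cup\Sigma_T$ generates $C\wr T$. The \emph{$T$-part} of a word is obtained by deleting its letters from $\Sigma_C$. It describes a walk in $T$. The \emph{lamp} at $g\in T$ is the product, in order, of the letters of $\Sigma_C$ that are read while this walk is at $g$. A word is non-trivial in $C\wr T$ exactly when its $T$-part is non-trivial or one of its lamps is non-trivial.

The words with non-trivial $T$-part form an inverse homomorphic image of the co-word problem of $T$. For the words with a non-trivial lamp, cut the word at all visits to the position of that lamp. We find that these are exactly the words
$$u\,c_0\,r_1\,c_1\cdots r_l\,c_l\,v\qquad(l\ge0)$$
in which
\begin{itemize}
\item $c_0,\ldots,c_l\in\Sigma_C^*$, and $c_0\cdots c_l$ is non-trivial in $C$;
\item each $r_j$ begins and ends with a letter of $\Sigma_T$, and has $T$-part in $R(T)$;
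\item $u$ is empty or ends with a letter of $\Sigma_T$, and has $T$-part in $N^-$;
\item $v$ is empty or begins with a letter of $\Sigma_T$, and has $T$-part in $N^+$.
\end{itemize}
The possible words $u$, $r_j$ and $v$ form three multiple context-free languages, by inverse homomorphism and intersection with regular languages. The possible words $c_0r_1c_1\cdots r_lc_l$ are obtained from the co-word problem of $C$ by inserting a new letter at arbitrary places and substituting for it the language of the $r_j$. Closure under substitution, concatenation and union completes the proof.
\end{proof}

We end with the application in the title.

\begin{corollary}\label{metabelian}
Let $F$ be a free group of finite rank, and let $N$ be a normal subgroup such that $F/N$ is virtually a free product of free abelian groups. Then $F/[N,N]$ has multiple context-free co-word problem. In particular, so does every finitely generated free metabelian group.
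\end{corollary}

\begin{proof}
If $F$ has rank $d$, then $F/[N,N]$ embeds in $\Z^d\wr(F/N)$ by Magnus \cite{Ma39}. The co-word problem of $\Z^d$ is context-free \cite{HRRT}, so Theorem \ref{wreath} and Proposition \ref{closure} apply. The free metabelian group is the case $N=[F,F]$.
\end{proof}

\begin{thebibliography}{HRRT05}

\bibitem[AW86]{AW86} N. Alon and D. B. West, \emph{The Borsuk--Ulam theorem and bisection of necklaces}, Proc. Amer. Math. Soc. \textbf{98} (1986), 623--628.

\bibitem[Bur92]{Bu92} D. Yu. Burago, \emph{Periodic metrics}, Representation theory and dynamical systems, Adv. Soviet Math., vol.~9, Amer. Math. Soc., 1992, 205--210.

\bibitem[Dun85]{Du85} M. J. Dunwoody, \emph{The accessibility of finitely presented groups}, Invent. Math. \textbf{81} (1985), 449--457.

\bibitem[GMS22]{GMS22} K. Gebhardt, F. Meunier and S. Salvati, \emph{$O_n$ is an $n$-MCFL}, J. Comput. System Sci. \textbf{127} (2022), 41--52.

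\bibitem[HS83]{HS83} R. H. Haring-Smith, \emph{Groups and simple languages}, Trans. Amer. Math. Soc. \textbf{279} (1983), 337--356.

\bibitem[Ho18]{Ho18} M.-C. Ho, \emph{The word problem of $\Z^n$ is a multiple context-free language}, Groups Complex. Cryptol. \textbf{10} (2018), 9--15.

\bibitem[HR65]{HR65} C. R. Hobby and J. R. Rice, \emph{A moment problem in $L_1$ approximation}, Proc. Amer. Math. Soc. \textbf{16} (1965), 665--670.

\bibitem[HRRT05]{HRRT} D. F. Holt, S. Rees, C. E. R\"over and R. M. Thomas, \emph{Groups with context-free co-word problem}, J. London Math. Soc. (2) \textbf{71} (2005), 643--657.

\bibitem[KS19]{KS19} R. P. Kropholler and D. Spriano, \emph{Closure properties in the class of multiple context-free groups}, Groups Complex. Cryptol. \textbf{11} (2019), 1--15.

\bibitem[Mag39]{Ma39} W. Magnus, \emph{On a theorem of Marshall Hall}, Ann. of Math. (2) \textbf{40} (1939), 764--768.

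\bibitem[MS83]{Mu83} D. E. Muller and P. E. Schupp, \emph{Groups, the theory of ends, and context-free languages}, J. Comput. System Sci. \textbf{26} (1983), 295--310.

\bibitem[Sal15]{Sa15} S. Salvati, \emph{MIX is a 2-MCFL and the word problem in $\Z^2$ is captured by the IO and the OI hierarchies}, J. Comput. System Sci. \textbf{81} (2015), 1252--1277.

\bibitem[SMFK91]{Se91} H. Seki, T. Matsumura, M. Fujii and T. Kasami, \emph{On multiple context-free grammars}, Theoret. Comput. Sci. \textbf{88} (1991), 191--229.

\bibitem[SW85]{SW85} W. Stromquist and D. R. Woodall, \emph{Sets on which several measures agree}, J. Math. Anal. Appl. \textbf{108} (1985), 241--248.

\end{thebibliography}

\end{document}
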